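\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{R}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\frac{1}{2}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Nowik's formulae for order one invariants]
{A direct proof of Nowik's formulae \\ for order one invariants of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universal order 1 invariant of immersions of a closed oriented surface in $\E$ has three components, $f^K$, $M$ and $Q$. Nowik computed $f^K$ on all stable immersions. He also computed the change in $M$ under reparametrization and between embeddings, by reduction to his earlier theorem on $Q$.

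We give a simpler proof of these three formulae. The formulae for $M$ come from comparing the degrees of two maps of the double point surface to $S^2$. Quadruple points and mapping class groups play no part.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The order 1 invariants of stable immersions of a closed oriented surface $F$ in $\E$ were classified by Nowik \cite{o}. Up to constants, they all factor through one invariant $f^U=f^K\oplus M\oplus Q$. Here $f^K$ has values in a free Abelian group, while $M$ and $Q$ count mod 2 the matching tangencies and the quadruple points of a regular homotopy. In \cite{f} Nowik found formulae for:
\begin{enumerate}
\item $f^K(i)$, for every stable immersion $i$.
\item The change in $M$ from $i$ to a regularly homotopic reparametrization $i\circ h$.
\item The change in $M$ between regularly homotopic embeddings.
\end{enumerate}

His proof of (2) and (3), the only one we know of, starts from the corresponding formulae for $Q$. These are the main results of the 35-page paper \cite{a}, which finds generators for certain subgroups of the mapping class group and constructs regular homotopies for them by induction on the genus. Two further steps lead from $Q$ to $M$. A theorem on immersed 3-manifolds in $\R^4$ converts quadruple points into tangencies. The un-matching tangencies are then counted and subtracted, using (1) and Pinkall's normal forms for immersions \cite{p}.

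We prove (2) and (3) with none of these ingredients. The double curves of a regular homotopy sweep out a surface, which we close up. The normal vector maps this surface to $S^2$, and so does the direction of the chord of a fixed embedding of $F$. The two degrees differ mod 2 by the number of matching tangencies, and a lemma of linear algebra identifies this difference with a rank. One argument covers (2) and (3), all genera, all regular homotopy classes and both orientation behaviours of $h$. It uses only transversality and mod 2 homology.

For (1) we keep Nowik's method of comparing jumps, and shorten it in two ways. The proposed formula is of order 1 because the Euler characteristic is additive, so only two of the twelve types of jump need to be computed. Its integrality follows from counting ends of arcs, which replaces the appeal to \cite{p}.

Several ideas below have earlier sources. The two jumps just mentioned are computed in \cite{f}, and the double point surface appears there as well. Lemma \ref{bu} is a coincidence formula of Borsuk--Ulam type; for the general theory see \cite{hae}, \cite{hat}. Lemma \ref{alg} is the classical description of the Dickson invariant as the parity of a rank, and our proof uses G.~E.~Wall's form; see \cite{t}. Both lemmas are proved here in full. The invariance of mod 2 self-linking under regular homotopy, which we recover on the way, is well known \cite{p}. Hirose and Yasuhara \cite{hy} used Seifert forms to count pass moves of surfaces with boundary.

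Sections \ref{back} and \ref{inv} recall the definitions, and Section \ref{st} states the formulae. Section \ref{fk} treats $f^K$. Section \ref{sf} extends the Seifert form to immersions, and Section \ref{m} uses it to treat $M$. The last two sections are independent of Section \ref{fk}.

\section{Background}\label{back}

We use the conventions of \cite{f}. Let $F$ be a closed connected oriented surface of genus $g$, and fix a regular homotopy class of immersions $F\to\E$. A codimension one self intersection is called a CE. The immersions in our class with exactly $n$ CEs, and otherwise stable, form a space $I_n$. An \emph{invariant} is a locally constant function from $I_0$ to an Abelian group. Its \emph{jump} at a CE is its value on the positive resolution minus its value on the negative one. It has \emph{order at most 1} if, for every immersion in $I_2$, the jump at one CE does not depend on how the other is resolved.

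The CEs are the elliptic tangencies $E^0,E^1,E^2$, the hyperbolic tangencies $H^1,H^2$, the births of two triple points $T^0,\dots,T^3$, and the quadruple points $Q^2,Q^3,Q^4$. The orientation of $F$ gives each sheet a preferred side, and the superscripts record these sides. We need two of the local models:
\begin{align*}
E^2&: \quad z=0,\quad z=x^2+y^2+\lambda,\\
T^2&: \quad z=0,\quad y=0,\quad z=y+x^2+\lambda.
\end{align*}
In both, the positive resolution is $\lambda<0$. The sheets then enclose a new 3-cell, and exactly two of them have their preferred side facing away from it.

For $p\notin i(F)$, the \emph{degree} $d_p(i)\in\Z$ is the degree of $i$ around $p$. It drops by 1 when $p$ crosses a sheet to its preferred side. For $p\in i(F)$ it is computed after pushing the sheets through $p$ slightly to their preferred sides. Thus a point near $p$ which lies strictly on the preferred side of exactly $l$ of these sheets has degree $d_p(i)-l$. The degree of a CE is written as a subscript.

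The invariants in question are defined by the classification theorem of \cite{o}, which in the generators of \cite[Section 2]{f} reads as follows.

\begin{thm}[\cite{o}]\label{cl}
The jump of an invariant of order at most 1 depends only on the type and degree of the CE. The jumps at $E^2_m$ and $H^2_m$ are equal, and those at $H^1_0$ and $Q^2_0$ are annihilated by 2. The jumps at $T^2_m,H^2_m$ $(m\in\Z)$, $H^1_0$ and $Q^2_0$ determine the invariant up to a constant, and are subject to no further condition.
\end{thm}

\section{The invariants}\label{inv}

Let $K$ be the free Abelian group on symbols $t^2_m,h^2_m$ $(m\in\Z)$. The order 1 invariant $f^K:I_0\to K$ has jump $t^2_m$ at $T^2_m$, jump $h^2_m$ at $H^2_m$, and jump 0 at $H^1_0$ and $Q^2_0$. This specifies it up to a constant.

A tangency is \emph{matching} if the preferred normals of the two sheets agree there. These are the types $E^1$ and $H^1$. The invariant $M:I_0\to\Z/2$ jumps at the matching tangencies and nowhere else. So $M(i,j)=M(j)-M(i)$ is the parity of the number of matching tangencies in a generic regular homotopy from $i$ to $j$. We use nothing else about $M$. The invariant $Q$ counts quadruple points in the same way, and will not be needed.

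\section{Statement of results}\label{st}

For $i\in I_0$, let $U_m$ be the set of points of $\E-i(F)$ of degree $m$, and let $N_m$ be the number of triple points of degree $m$. Sums over the integers in an interval are signed, like integrals: $\sum_{a<k<b}=-\sum_{b<k<a}$.

An embedding $e$ divides $\E$ into a compact part $D^0(e)$ and a non-compact part $D^1(e)$. Call a basis $a_1,\dots,a_g,b_1,\dots,b_g$ of $V=H_1(F,\Z/2)$ \emph{adapted} to $e$ if each $e(a_k)$ bounds mod 2 in $D^0(e)$, each $e(b_k)$ bounds mod 2 in $D^1(e)$, and $a_k\cdot b_l=\delta_{kl}$. Such bases exist, since by Mayer--Vietoris $V$ is the direct sum of the kernels of its maps to the homology of the two parts, and both kernels are isotropic.

\begin{thm}[Nowik \cite{f}]\label{main}
\leavevmode
\begin{enumerate}
\item Every $N_m$ is even, and with a suitable choice of the additive constant, for all $i\in I_0$,
$$f^K(i)=\sum_{m\in\Z}\chi(U_m)\bigg(\sum_{-\h<k<\lfloor\frac m2\rfloor+\h}h^2_{m-2k}\bigg)
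+\sum_{m\in\Z}\h N_m\bigg(t^2_m-\sum_{-\h<k<m-\h}h^2_k\bigg).$$
\item Let $i\in I_0$, and let $h$ be a diffeomorphism of $F$ with $i\circ h$ regularly homotopic to $i$. If $h_*$ is the induced map of $V$, then
$$M(i,i\circ h)=\rank(h_*-\Id)\bmod 2.$$
\item Let $e,e'$ be regularly homotopic embeddings with adapted bases $a_k,b_k$ and $a'_k,b'_k$. Then
$$M(e,e')=\dim\operatorname{span}\{a'_k-a_k,\ b'_k-b_k\ :\ 1\le k\le g\}\bmod 2.$$
\end{enumerate}
\end{thm}

\section{Proof of formula for $f^K$}\label{fk}

The triple points cut the double curves into arcs and circles, each of constant degree. Of the six arc ends at a triple point of degree $m$, three have degree $m$ and three have degree $m-1$. The arcs of degree $m$ therefore have $3N_m+3N_{m+1}$ ends, so $N_m\equiv N_{m+1}\pmod 2$. Since $N_m=0$ for large $m$, every $N_m$ is even.

Write the right side of the formula as
$$\kappa(i)=\sum_m\chi(U_m)\,\xi_m+\sum_m\tfrac12N_m\,\eta_m\in K,$$
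where $\xi_m$ and $\eta_m$ are the two expressions in large parentheses. Then
\begin{equation}\label{rec}
\xi_m-\xi_{m-2}=h^2_m,\qquad \xi_{m-1}+\xi_{m-2}+\eta_m=t^2_m.
\end{equation}
The first identity is a shift of the summation index. For the second, $\xi_{m-1}+\xi_{m-2}$ and $t^2_m-\eta_m$ both vanish at $m=0$, and both grow by $h^2_m$ from $m$ to $m+1$.

The two resolutions of a CE may be taken to differ only inside a small ball $B$, and then all degrees outside $B$ agree. By additivity of $\chi$, the jump of $\chi(U_m)$ is that of $\chi(U_m\cap B)$. The jump of $N_m$ is also read off inside $B$. Neither is affected by resolving a second CE in a disjoint ball, so $\kappa$ has order at most 1. As $K$ has no torsion, Theorem \ref{cl} leaves only two jumps to check.

At $E^2_m$, the parts of $B$ above both sheets and below both sheets remain contractible. A 3-cell of degree $m$ appears. The part $0<z<x^2+y^2+\lambda$, of degree $m-2$, changes from a cell to a solid torus. The jump is $\xi_m-\xi_{m-2}=h^2_m$.

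At $T^2_m$, the sheets cut each plane $x=\mathrm{const}$ into six outer regions and, if $x^2+\lambda\ne0$, a triangle. The outer regions sweep out six parts of $B$ which remain contractible. The triangles with $x^2+\lambda<0$ form the new 3-cell, of degree $m-1$. Those with $x^2+\lambda>0$ lie on the opposite side of all three sheets, so they have degree $m-2$, and their union changes from one cell to two. Two triple points of degree $m$ appear. The jump is $\xi_{m-1}+\xi_{m-2}+\eta_m=t^2_m$.

So $\kappa-f^K$ is constant, which proves Theorem \ref{main}(1). \qed

\section{Seifert forms}\label{sf}

From now on, homology, intersection numbers, linking numbers and degrees of maps are all taken mod 2. The degree of a map to $\E-\{0\}$ is that of its radial projection to $S^2$. Let $\Delta\subset F\times F$ be the diagonal, let $W=F\times F-\Delta$, and let $\tau(x,y)=(y,x)$.

Let $i$ be a stable immersion and $\nu=\nu_i:F\to S^2$ its preferred unit normal. Recall that $\deg\nu=1-g$. The double points form a closed 1-manifold
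$$L=\{(x,y)\in W:\ i(x)=i(y)\}.$$
Choose a smooth symmetric function $\rho\ge0$ on $F\times F$, positive on $\Delta$ and supported close to $\Delta$, and put
$$\Phi_r(x,y)=i(y)-i(x)+r\rho(x,y)\big(\nu(x)+\nu(y)\big),\qquad -1\le r\le1.$$
For nearby points $x\neq y$, the chord $i(y)-i(x)$ is non-zero and almost tangent, so it is linearly independent of $\nu(x)+\nu(y)$. Hence the zero set of $\Phi_r$ is $L$ for $r\ne0$, and $L\cup\Delta$ for $r=0$. For a generic closed ray $R$ from $0$ in $\E$, the sets $\Gamma^\pm=\Phi_{\pm1}^{-1}(R)$ are thus compact surfaces with boundary $L$. We will also need a surface with boundary $L$ which is symmetric and misses $\Delta$.

\begin{dfn}
A \emph{cap} for $i$ is a compact surface $X$, with a free involution $\tau$ and a map $\pi:X\to F$, such that $(\pi,\pi\tau)$ maps $X$ into $W$ and identifies $\partial X$ with $L$. It need not be connected or orientable. For an embedding we always take the empty cap.
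\end{dfn}

\begin{lemma}\label{cap}
Every stable immersion has a cap.
\end{lemma}

\begin{proof}
Orient $L$ so that its image in $\E$ runs along $\nu(x)\times\nu(y)$. The involution $\tau$ reverses this orientation and has no fixed point, so it maps no component to itself. Write $L=C\sqcup\tau C$. Since $L$ bounds $\Gamma^+$, the class of $C$ in $H_1(F\times F)=V\oplus V$ is $\tau$-invariant. So $C$ is homologous to $\ell\times\pt+\pt\times\ell$, for some closed curve $\ell$ and a point off $\ell$.

The same homology holds in $W$. Indeed, the kernel of $H_1(W)\to H_1(F\times F)$ is generated by a meridian of $\Delta$, and this meridian bounds a punctured copy of $F\times\pt$ in $W$. In $W/\tau$ the cycles $\ell\times\pt$ and $\pt\times\ell$ coincide, so the image $L/\tau$ of $C$ is null-homologous. It therefore bounds a compact surface mapped into $W/\tau$. Let $X$ be the induced double cover.
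\end{proof}

Let $Z^\pm_X\in H_2(F\times F)$ be the class of the closed surface $X\cup_L\Gamma^\pm$. It does not depend on $R$ or $\rho$. Indeed, $H_2(F\times F)$ injects into $H_2(F\times F,L)\cong H^2(F\times F-L)$, and there $\Gamma^\pm$ represents the pullback by $\Phi_{\pm1}$ of the generator of $H^2(\E-\{0\})$.

Now let $i_t$, $0\le t\le1$, be a generic regular homotopy from $i$ to $j$, and let
$$\Sigma=\{(x,y,t)\in W\times[0,1]:\ i_t(x)=i_t(y)\}.$$
This is a compact surface cut out transversally; at a tangency, the $t$-derivative supplies the normal direction. Given caps $X$ for $i$ and $Y$ for $j$, we obtain a closed surface
$$S=X\cup\Sigma\cup Y.$$
It has a free involution $\tau$ and a map $\pi:S\to F$, given on $\Sigma$ by $\pi(x,y,t)=x$. We regard $S$ as a cycle in $W$ by means of $(\pi,\pi\tau)$.

\begin{lemma}\label{Z}
In $H_2(F\times F)$ we have $Z_X^-=\tau Z_X^+=Z_X^++\Delta$ and $S=Z_X^++Z_Y^+$.
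\end{lemma}

\begin{proof}
The first equality follows from $\Phi_{-1}=-\Phi_1\circ\tau$. For the other two, consider a homotopy $\Psi$ of maps $F\times F\to\E$, such that $0$ is a regular value of $\Psi$ and of its two end maps. For generic $R$, the boundary of the 3-manifold $\Psi^{-1}(R)$ consists of $\Psi^{-1}(0)$ and the preimages of $R$ under the end maps. The projection of this boundary to $F\times F$ is null-homologous.

First take $\Psi=(\Phi_r)_{-1\le r\le1}$. Its zero set is $(L\times[-1,1])\cup(\Delta\times\{0\})$. It is regular along $\Delta\times\{0\}$, where the $y$-derivatives span the tangent plane of the immersed surface and the $r$-derivative is normal to it. The projection collapses $L\times[-1,1]$ to $L$, so $\Gamma^+\cup_L\Gamma^-$ is homologous to $\Delta$. This says that $Z^+_X+Z^-_X=\Delta$.

Next let $\Psi$ consist of the maps $\Phi_1$ of the immersions $i_t$, with one $\rho$ for all $t$. Its zero set is $\Sigma$, so $\Gamma^+(i)\cup\Sigma\cup\Gamma^+(j)$ is null-homologous. This says that $S=Z_X^++Z_Y^+$.
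\end{proof}

Since $\Delta\cdot(F\times\pt)=1$, exactly one of the classes $Z_X^\pm$ has zero intersection with $F\times\pt$. Call it $Z_X$. Reversing the orientation of $F$ interchanges $Z_X^+$ and $Z_X^-$, so it does not change $Z_X$. Define the \emph{Seifert form} of the cap by
$$\beta_X(u,v)=Z_X\cdot(u\times v),\qquad u,v\in V.$$
From $Z_X+\tau Z_X=\Delta$ we get
\begin{equation}\label{skew}
\beta_X(u,v)+\beta_X(v,u)=u\cdot v.
\end{equation}
For an embedding $e$ we write $Z_e$ and $\beta_e$.

\begin{lemma}\label{emb}
Let $a_k,b_k$ be a basis adapted to an embedding $e$. Then $\beta_e(b_k,a_k)=1$ for each $k$, and $\beta_e$ vanishes on all other ordered pairs of basis elements. The basis is symplectic, and
$$Z_e=F\times\pt+\sum_k a_k\times b_k.$$
\end{lemma}

\begin{proof}
Let $e^+$ be $e$ pushed slightly along the normal into $D^1(e)$. One of $\Phi_{\pm1}$ is linearly homotopic, within $\E-\{0\}$, to $e^+(y)-e(x)$. The corresponding class $Z^\pm$ intersects any 2-cycle in the degree of this map on that cycle. On $F\times\pt$ the degree is 0, because $e^+(\pt)$ lies in the unbounded region. So this class is $Z_e$, and
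$$\beta_e(u,v)=\lk(e(u),e^+(v)).$$
Now $e(a_k)$ bounds in the complement of $e^+(F)$, and $e^+(b_k)$ bounds in the complement of $e(F)$. Hence $\beta_e(a_k,v)=\beta_e(v,b_k)=0$ for all $v$. By \eqref{skew}, $a_k\cdot a_l=b_k\cdot b_l=0$ and $\beta_e(b_l,a_k)=\delta_{kl}$.

Finally, $Z_e\cdot(\pt\times F)=(Z_e+\Delta)\cdot(F\times\pt)=1$. The two sides of the asserted formula for $Z_e$ thus have equal intersections with a K\"unneth basis of $H_2(F\times F)$, so they are equal.
\end{proof}

\section{Proof of formulae for $M$}\label{m}

Let $S$ be any compact surface with a free involution $\tau$. A \emph{coincidence} of a map $n:S\to S^2$ is an orbit $\{s,\tau s\}$ with $n(s)=n(\tau s)$. Suppose there are none on $\partial S$. Since $\tau$ is free, a small perturbation of $n$ makes $(n,n\tau)$ transverse to the diagonal of $S^2\times S^2$. Let $c(n)\in\Z/2$ be the resulting number of coincidences. By the usual cobordism argument it is independent of the perturbation. For a cap $X$ of $i$, put $c(X)=c(\nu_i\circ\pi)$.

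\begin{lemma}\label{bu}
Suppose $S$ is closed and $\theta:S\to\E-\{0\}$ is odd, that is, $\theta\tau=-\theta$. Then $c(n)=\deg n+\deg\theta$ for every $n:S\to S^2$.
\end{lemma}

\begin{proof}
We first show that all odd maps have the same degree. Choose the vertical direction generically. The horizontal part of $\theta$ is a section of the plane bundle $(S\times\R^2)/(\tau,-1)$ over $S/\tau$. It vanishes at an orbit exactly when $\theta$ points straight up at one point of the orbit and straight down at the other. So $\deg\theta$ is the mod 2 Euler number of this bundle, which does not depend on $\theta$.

It now suffices to construct one odd map of degree $\deg n+c(n)$. Assume the coincidences are transverse. Choose a smooth function $w:S\to(0,\infty)$ with $w(s)\ne w(\tau s)$ at each coincidence, and put
$$\theta_t(s)=w(s)\,n(s)-t\,w(\tau s)\,n(\tau s),\qquad 0\le t\le1.$$
This vanishes exactly when $n(s)=n(\tau s)$ and $t=w(s)/w(\tau s)$. So there is one zero for each coincidence, and it has $0<t<1$. These zeros are regular: the $t$-derivative is a non-zero multiple of $n(s)$, and modulo $n(s)$ the derivative along $S$ is $w(s)\big(dn-d(n\tau)\big)$. Hence $\deg\theta_1=\deg\theta_0+c(n)=\deg n+c(n)$, and $\theta_1$ is odd.
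\end{proof}

Fix any embedding $e_0$ of $F$, not necessarily in our regular homotopy class, and a basis $a^0_k,b^0_k$ adapted to it. For a bilinear form $\beta$ on $V$ put
$$\sigma(\beta)=\sum_{k=1}^g\beta(a^0_k,b^0_k).$$

\begin{prop}\label{all}
Let $i,j\in I_0$ have caps $X,Y$. Then $\beta_X(u,u)=\beta_Y(u,u)$ for all $u\in V$, and
$$M(i,j)=c(X)+c(Y)+\sigma(\beta_X+\beta_Y).$$
\end{prop}

\begin{proof}
Form $S=X\cup\Sigma\cup Y$ as in Section \ref{sf}, and let $d=\deg\pi$. By the symmetry of $S$ we have $d=S\cdot(\pt\times F)=S\cdot(F\times\pt)$. By Lemma \ref{Z}, $S+Z_X+Z_Y$ is a multiple of $\Delta$, and intersecting with $F\times\pt$ shows that it is $d\Delta$. Thus
\begin{equation}\label{Suv}
S\cdot(u\times v)=\beta_X(u,v)+\beta_Y(u,v)+d\,(u\cdot v).
\end{equation}
Represent $u$ by an embedded closed curve $\ell$, and perturb $\pi$ so that $(\pi,\pi\tau)$ is transverse to $\ell\times\ell$. The intersection points are paired by $\tau$, so $S\cdot(u\times u)=0$. This gives the first claim.

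For the second we apply Lemma \ref{bu} to two maps on $S$. Let $n$ be $\nu_i\circ\pi$ on $X$, $\nu_j\circ\pi$ on $Y$, and $\nu_{i_t}(x)$ at $(x,y,t)\in\Sigma$. It is homotopic to $\nu_i\circ\pi$, so
$$\deg n=(1-g)d.$$
Its coincidences on $\Sigma$ are precisely the matching tangencies, and they are transverse. To see this, write the two sheets as graphs of functions $\phi_t,\psi_t$ over the common tangent plane. At the tangency, $\phi_t-\psi_t$ has a non-degenerate critical point and a non-zero $t$-derivative. So the plane gives local coordinates on $\Sigma$, with $dt=0$ at the tangency. In these coordinates the derivative of $\nabla\phi_t-\nabla\psi_t$ there is the Hessian of $\phi_t-\psi_t$, which is invertible. Therefore
$$c(n)=c(X)+M(i,j)+c(Y).$$

Let $\theta(s)=e_0(\pi\tau s)-e_0(\pi s)$. This map is odd, and it is nowhere zero because $S$ maps into $W$. If $\rho$ is chosen to vanish on the image of $S$, then $\theta$ is the restriction to $S$ of both maps $\Phi_{\pm1}$ of $e_0$. So Lemma \ref{emb} and \eqref{Suv} give
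$$\deg\theta=S\cdot Z_{e_0}=d+\sum_kS\cdot(a^0_k\times b^0_k)=(1+g)d+\sigma(\beta_X+\beta_Y).$$
In the equation $c(n)=\deg n+\deg\theta$ the terms with $d$ cancel, and the second claim follows.
\end{proof}

For a linear map $A:V\to V$ write $(A^*\beta)(u,v)=\beta(Au,Av)$.

\begin{lemma}\label{alg}
Let $\beta$ be a bilinear form on $V$ with $\beta(u,v)+\beta(v,u)=u\cdot v$. Suppose $\beta(Au,Au)=\beta(u,u)$ for all $u$. Then $\sigma(\beta+A^*\beta)=\rank(A-\Id)\bmod2$.
\end{lemma}

\begin{proof}
By polarization $A$ preserves the intersection form, so it is invertible. For a linear map $P:V\to V$ let $\gamma_P(u,v)=Pu\cdot v+Pv\cdot u$. Since the basis $a^0_k,b^0_k$ is symplectic, $\sigma(\gamma_P)=\tr P$. Every alternating form is the sum of a bilinear form and its transpose, so it is some $\gamma_P$. Also $A^*\gamma_P=\gamma_{A^{-1}PA}$, and conjugate maps have equal traces. We may therefore add any alternating form to $\beta$ without changing the hypotheses or $\sigma(\beta+A^*\beta)$.

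Let $B=A-\Id$. From $u\cdot Bv=Bu\cdot Av$ we get $\ker B=(BV)^\perp$. So $(Bu,Bv)\mapsto u\cdot Bv$ is a well defined bilinear form on $BV$, the Wall form. It differs from the restriction of $\beta$ by an alternating form, because
$$\beta(Bu,Bu)=\beta(Au,Au)+\beta(u,u)+u\cdot Au=u\cdot Bu.$$
Extending this alternating form to $V$ and adding it to $\beta$, we may assume that $\beta(Bu,Bv)=u\cdot Bv$ for all $u,v$.

Define $P$ by $Pu\cdot v=\beta(Bu,v)$. Then
\begin{align*}
(\beta+A^*\beta)(u,v)&=\beta(Bu,v)+\beta(u,Bv)+u\cdot Bv\\
&=\beta(Bu,v)+\beta(Bv,u)=\gamma_P(u,v).
\end{align*}
The map $P$ vanishes on $\ker B$. It induces the identity on $V/\ker B$, since $(Pu-u)\cdot Bv=0$ for all $v$. Hence $\sigma(\beta+A^*\beta)=\tr P=\rank B\bmod2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2) and (3)]
Suppose $i,j\in I_0$ have caps with $c(X)=c(Y)$ and $\beta_Y=A^*\beta_X$. Then Proposition \ref{all} and Lemma \ref{alg} give $M(i,j)=\rank(A-\Id)\bmod2$. It remains to find such caps and such an $A$ in each case.

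For $j=i\circ h$, take any cap $X$ of $i$, and let $Y$ be the same surface with $\pi$ replaced by $h^{-1}\circ\pi$. Since $\nu_j=\pm\nu_i\circ h$, we have $c(Y)=c(X)$. The map $h\times h$ carries the unordered pair $Z_Y^\pm$ to the pair $Z_X^\pm$, and it preserves the class $F\times\pt$. So it carries $Z_Y$ to $Z_X$, and we may take $A=h_*$.

For embeddings $e,e'$ both caps are empty. Define $A$ by $Aa'_k=a_k$ and $Ab'_k=b_k$. Then $\beta_{e'}=A^*\beta_e$ by Lemma \ref{emb}, and the image of $A-\Id$ is spanned by the elements $a'_k-a_k$ and $b'_k-b_k$.
\end{proof}

Nowik \cite{f} asks for a formula for $M$ on all stable immersions. Proposition \ref{all} gives one in terms of an auxiliary cap: up to a constant in each regular homotopy class, $M(i)=c(X)+\sigma(\beta_X)$ for any cap $X$ of $i$. For an embedding this is the sum of linking numbers $\sum_k\lk(e(a^0_k),e^+(b^0_k))$.

\end{document}
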